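\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}

\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Weak solutions for steady compressible non-Newtonian fluids with an arbitrary growth exponent}
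\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct weak solutions of the steady compressible Navier--Stokes system with pressure $\varrho^\gamma$, a monotone viscous stress of $r$-growth and the no-slip condition, for data of any size in dimension $d=2,3$. Every $\gamma>1$ is allowed when $r\ge \frac{2d}{3}$, and every $r>1$ is allowed when $\gamma$ exceeds an explicit threshold. For planar flows with a potential volume force, all $r>1$ and $\gamma>1$ are covered. The previous theory required $r>\frac{3d}{d+2}$ and reached all $\gamma>1$ only for $r\ge d$. For three-dimensional Newtonian fluids with general anisotropic viscosity, the condition $\gamma>3$ is replaced by $\gamma>1$.
\end{abstract}

\section{Introduction}

This paper deals with the steady motion of a compressible barotropic fluid with nonlinear viscosity in a bounded domain $\Omega\subset\R^d$, $d\in\{2,3\}$, of class $C^2$. The density $\varrho\ge0$ and the velocity $u$ solve
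\begin{equation}\label{main}
\left\{
\begin{aligned}
&\ddiv(\varrho u)=0 &&\text{in }\Omega,\\
&\ddiv(\varrho u\otimes u)-\ddiv\mS(x,\D u)+\nabla\varrho^\gamma=\varrho f+g &&\text{in }\Omega,\\
&u=0 &&\text{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
where $\gamma>1$, $\D u=\frac12(\nabla u+\nabla u^T)$, and the total mass $\int_\Omega\varrho\dx=M>0$ is prescribed. The stress $\mS:\Omega\times\R^{d\times d}_{\rm sym}\to\R^{d\times d}_{\rm sym}$ is measurable in $x$ and continuous in the matrix variable; we usually omit $x$. Let $A^0=A-\frac1d(\tr A)\I$. We suppose that for some $r>1$ and $C_1,C_2>0$, for almost every $x$ and all symmetric $A,B$,
\begin{equation}\label{growth}
|\mS(A)|\le C_1(1+|A|)^{r-1},\qquad \mS(A):A\ge C_2|A^0|^r-C_1,
\end{equation}
and
\begin{equation}\label{mono}
(\mS(A)-\mS(B)):(A-B)>0\quad\text{whenever }\ \mS(A)\ne\mS(B).
\end{equation}

These conditions hold for the power law $\mS(A)=|A|^{r-2}A$ and for
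\[
\mS(A)=\mu_0\big(\mu_1+|A^0|^2\big)^{\frac{r-2}{2}}A^0+\lambda_0|\tr A|^{r-2}(\tr A)\I,\qquad \mu_0>0,\quad \mu_1,\lambda_0\ge0,
\]
so the bulk viscosity may vanish. With $r=2$, they also hold for every linear law $\mS(x,A)=\mathbb C(x)A$ whose viscosity tensor $\mathbb C$ is bounded, measurable and uniformly positive definite. Throughout, $a'=\frac a{a-1}$ denotes the conjugate exponent of $a$.

\subsection{A brief overview of earlier results}

\paragraph{Incompressible case.} The existence theory for power-law fluids goes back to Ladyzhenskaya \cite{Lad}. For steady flows, the velocity is an admissible test function if $r\ge\frac{3d}{d+2}$, and monotone operator theory then applies. Frehse, M\'alek and Steinhauer \cite{FMS} reached $r>\frac{2d}{d+2}$ by Lipschitz truncation; see \cite{DRW} for unsteady flows. This is the range in which $W^{1,r}$ embeds compactly into $L^2$.

\paragraph{Compressible Newtonian case.} For isotropic linear viscosity, compactness of the density comes from the effective viscous flux. Lions \cite{Lions} constructed steady solutions for $\gamma>1$ if $d=2$ and $\gamma>\frac53$ if $d=3$. Novo and Novotn\'y \cite{NN} adapted Feireisl's oscillation defect measure \cite{Fei} to steady flows whose density is not square integrable. Further progress came from potential estimates of the pressure and of the kinetic energy \cite{FGS,PS,BN}. In three dimensions they gave $\gamma>\frac43$ for the Dirichlet problem (Frehse, Steinhauer and Weigant \cite{FSW}), $\gamma>1$ for periodic flows (Jiang and Zhou \cite{JZ}), and finally $\gamma>1$ for the Dirichlet problem (Plotnikov and Weigant \cite{PW}).

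The effective flux identity is lost for anisotropic viscosity. Bresch and Burtea \cite{BB1,BB2} replaced it by a transport equation for the defect of the pressure, which had also appeared in the work of Zhikov and Pastukhova \cite{ZP}. In \cite{BB2} they obtained steady solutions under a smallness condition on the anisotropy.

\paragraph{Compressible non-Newtonian case.} For the multidimensional evolution problem, weak solutions are known for special stresses \cite{Mam,FLM}, while for power laws one has dissipative solutions \cite{AFN,AF}. The closest work to ours, and to our knowledge the best result on \eqref{main}, is due to Burtea and Szlenk \cite{BS}. They constructed weak solutions if
\begin{equation}\label{BSrange}
\frac{3d}{d+2}<r<d\ \text{ and }\ \gamma>\frac{d(r-1)}{(d+2)r-3d},\qquad\text{or}\qquad r\ge d\ \text{ and }\ \gamma>1.
\end{equation}
Their stress is independent of $x$, coercive in the full symmetric gradient, and satisfies $(\mS(A)-\mS(B)):(A-B)\ge C|A-B|^\ell$ with $1<\ell\le r$. Their hypotheses imply \eqref{growth}--\eqref{mono}. For $d=3$ and $r=2$, condition \eqref{BSrange} reads $\gamma>3$, which excludes the exponents $\gamma\le\frac53$ of ideal gases.

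\subsection{Main results}

We work with the following notion of solution.

\begin{definition}\label{def}
A pair $(\varrho,u)\in L^\gamma(\Omega)\times (W^{1,r}_0(\Omega))^d$ with $\varrho\ge0$, $\varrho|u|\in L^1(\Omega)$ and $\varrho|u|^2\in L^1_{\rm loc}(\Omega)$ is a weak solution of \eqref{main} if
\begin{equation}\label{weak_cont}
\int_\Omega b(\varrho)u\cdot\nabla\varphi-\big(\varrho b'(\varrho)-b(\varrho)\big)\varphi\ddiv u\dx=0
\end{equation}
for all $\varphi\in C^1(\overline\Omega)$ and all $b\in C^1([0,\infty))$ that are affine for large arguments, and
\begin{equation}\label{weak_mom}
\int_\Omega\big(\mS(\D u)-\varrho u\otimes u\big):\nabla\psi-\varrho^\gamma\ddiv\psi\dx=\int_\Omega(\varrho f+g)\cdot\psi\dx
\end{equation}
for all $\psi\in (C_c^\infty(\Omega))^d$.
\end{definition}

The choice $b(z)=z$ gives the continuity equation up to the boundary. Our main result is the following.

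\begin{theorem}\label{th_main}
Let $d\in\{2,3\}$, $r>1$, $\gamma>1$, and let $\mS$ satisfy \eqref{growth}--\eqref{mono}. Let $M>0$ and $f,g\in (L^\infty(\Omega))^d$. Assume either that
\begin{equation}\label{cond1}
\gamma>1+\frac{2(2d-3r)}{(2d-1)(r-1)},
\end{equation}
or that $f=\nabla\Phi$ with $\Phi\in W^{1,\infty}(\Omega)$ and
\begin{equation}\label{cond2}
\gamma>\frac{r}{2r+1-d}.
\end{equation}
Then \eqref{main} has a weak solution with $\int_\Omega\varrho\dx=M$ and
\begin{equation}\label{energy}
\int_\Omega\mS(\D u):\D u\dx\le\int_\Omega(\varrho f+g)\cdot u\dx .
\end{equation}
For some $s=s(d,r,\gamma)>1$ and every open $U\Subset\Omega$, it satisfies
\begin{equation}\label{estimates}
\|\nabla u\|_{L^r(\Omega)}+\|\varrho\|_{L^\gamma(\Omega)}+\|\varrho u\|_{L^s(\Omega)}\le C,\qquad \big\|\varrho^\gamma+\varrho|u|^2\big\|_{L^s(U)}\le C(U).
\end{equation}
Apart from $U$, the constants depend only on $\Omega,M,r,\gamma,C_1,C_2,\|f\|_{L^\infty},\|g\|_{L^\infty}$. If \eqref{BSrange} holds, then in addition $\|\varrho\|_{L^{\gamma r'}(\Omega)}\le C$, and \eqref{weak_mom} holds for all $\psi\in(W_0^{1,r}(\Omega))^d$.
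\end{theorem}

The table lists the conditions imposed in addition to $r>1$ and $\gamma>1$.
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|c|c|c}
 & Burtea--Szlenk \cite{BS} & Theorem \ref{th_main}, any $f$ & Theorem \ref{th_main}, $f=\nabla\Phi$\\ \hline
$d=2$ & $r>\frac32$, \ $\gamma>\frac{r-1}{2r-3}$ & $\gamma>\frac{5-3r}{3(r-1)}$ \ (void if $r\ge\frac43$) & none\\
$d=3$ & $r>\frac95$, \ $\gamma>\frac{3(r-1)}{5r-9}$ & $\gamma>\frac{7-r}{5(r-1)}$ \ (void if $r\ge2$) & $\gamma>\frac r{2(r-1)}$
\end{tabular}
\end{center}

\begin{remark}
Theorem \ref{th_main} contains the main existence theorem of \cite{BS}. For $d=3$ and $r=2$, it extends the range $\gamma>1$ of \cite{PW} to anisotropic, nonlinear and $x$-dependent viscosities. It also covers $d=3$ and $1<r\le\frac65$, where $W^{1,r}$ does not embed compactly into $L^2$. We do not know whether the remaining restrictions on $\gamma$ are necessary.
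\end{remark}

Conditions \eqref{cond1} and \eqref{cond2} are needed only for the a priori estimates. Stability holds without them.

\begin{theorem}\label{th_stab}
Let $r,\gamma,s>1$ and let $\mS$ satisfy \eqref{growth}--\eqref{mono}. Let $(\varrho_n,u_n)$ be weak solutions with data $(f_n,g_n)\rightharpoonup(f,g)$ weakly-$*$ in $L^\infty(\Omega)$, and suppose that \eqref{estimates} holds uniformly in $n$. Then, along a subsequence, $u_n\rightharpoonup u$ in $W^{1,r}_0(\Omega)$,
\[
\varrho_n\to\varrho\ \text{ in }L^1(\Omega)\cap L^\gamma_{\rm loc}(\Omega),\qquad \mS(\D u_n)\to\mS(\D u)\ \text{ in }L^a(\Omega)\text{ for }1\le a<r',
\]
and $(\varrho,u)$ is a weak solution with data $(f,g)$. If $\mS$ is strictly monotone, then also $\nabla u_n\to\nabla u$ in $L^a(\Omega)$ for $1\le a<r$.
\end{theorem}

\subsection{Main ideas of the proof}

Condition \eqref{BSrange} places $\varrho^\gamma$ and $\varrho|u|^2$ in $L^{r'}$, so that the momentum equation can be tested with $u$. Below this range we must prove compactness without a local energy identity. We must also control $\varrho|u|^2$ by other means than the Sobolev embedding.

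\underline{Compactness.} Let $\Pi=\overline{\varrho^\gamma}-\varrho^\gamma$ be the defect of the pressure along an approximating sequence, and let $\mathcal R\ge0$ be the defect of the dissipation. We aim at
\begin{equation}\label{defect}
\ddiv(\Pi u)+(\gamma-1)\big(\Pi\ddiv u+\mathcal R\big)\le0 .
\end{equation}
Multiplying by $\Pi^{1/\gamma-1}$ and integrating then gives $\mathcal R=0$. This mechanism is due to \cite{ZP,BB1,BB2,BS}, where relations of this type are derived from energy identities.

Our derivation needs only a bound on $\varrho^\gamma+\varrho|u|^2$ in $L^s_{\rm loc}$, for any $s>1$. By the continuity equation, the convective term does not contribute to the oscillations of the pressure. These oscillations are therefore as integrable as those of the stress: the Young measure of the pressure has a central moment of order $r'$ in $L^1(\Omega)$, even if the pressure is not bounded in $L^{r'}$. This gives a meaning to every term of \eqref{defect}. The idea of estimating the oscillations of the density instead of the density itself is Feireisl's \cite{Fei}. Abbatiello and Feireisl \cite{AF} recently used it to renormalize dissipative solutions for power-law fluids. Our test functions are truncated and projected gradients, as in the decomposition lemmas of \cite{FMP,Kri}.

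\underline{Estimates.} The tensor $\varrho u\otimes u+\varrho^\gamma\I$ is nonnegative, and this yields Morrey bounds for its trace. Here we follow \cite{FGS,PS,FSW,JZ}, and especially \cite{PW}, where powers of the distance to the boundary serve as weights. To treat general $r$, we estimate the mass carried by $\{|u|>\lambda\}$ in each dyadic boundary layer. We split $u$ into a local average and a remainder and optimize the radius, in the manner of Hedberg \cite{Hed}. The estimates are closed with a weight that acts only in a boundary strip whose width depends on the size of the solution. Condition \eqref{cond1} says that a suitable width exists.

Section \ref{s_approx} introduces the approximate system, Section \ref{s_est} contains the estimates, and Section \ref{s_limit} contains the compactness argument and the end of the proofs. The approximate solutions are constructed in Appendix \ref{appA}. Standard tools are stated in Appendix \ref{appB}.

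\section{Proofs of Theorem \ref{th_main} and Theorem \ref{th_stab}}

We write $\|\cdot\|_a$ for the norm of $L^a(\Omega)$ and extend functions by zero outside $\Omega$. Our conventions are $(\nabla\psi)_{ik}=\partial_k\psi_i$ and $(v\otimes w)_{ik}=v_iw_k$, and the divergence acts on rows. We set
\[
E=\varrho^\gamma+\varrho|u|^2 .
\]

\subsection{Approximate problems}\label{s_approx}

Fix $q>\max\{r,5\gamma'\}$; in particular $q>d$. For $\eps,\eta\in(0,1)$ put $j=\varrho u-\eps\nabla\varrho$ and consider
\begin{equation}\label{approx}
\left\{
\begin{aligned}
&\int_\Omega j\cdot\nabla\varphi\dx=0\quad\text{for all }\varphi\in W^{1,2}(\Omega),\qquad\int_\Omega\varrho\dx=M,\\
&\ddiv(u\otimes j)-\ddiv\big(\mS(\D u)+\eps|\nabla u|^{q-2}\nabla u\big)+\eta|u|^{q-2}u+\nabla\varrho^\gamma=\varrho f+g .
\end{aligned}
\right.
\end{equation}
We first let $\eps\to0$ and then $\eta\to0$. The friction term is a familiar regularization from the incompressible theory. It suits our purpose because Proposition \ref{prop_est} below involves only the $L^1$ norm of the force.

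\begin{proposition}\label{prop_approx}
System \eqref{approx} has a solution $(\varrho,u)\in W^{1,q}(\Omega)\times(W^{1,q}_0(\Omega))^d$ with $\varrho>0$ a.e.\ and
\begin{equation}\label{energy_eps}
\int_\Omega\mS(\D u):\D u+\eps|\nabla u|^q+\eta|u|^q+\eps\gamma\varrho^{\gamma-2}|\nabla\varrho|^2\dx=\int_\Omega(\varrho f+g)\cdot u\dx .
\end{equation}
\end{proposition}

The proof is given in Appendix \ref{appA}.

\subsection{Uniform estimates}\label{s_est}

We begin with bounds that are uniform in $\eps$. They hold for all $r,\gamma>1$.

\begin{lemma}\label{lem_eps}
For the solutions of Proposition \ref{prop_approx}, let
\[
\mathcal E=1+\int_\Omega|\nabla u|^r+\eps|\nabla u|^q+\eta|u|^q+\eps\varrho^{\gamma-2}|\nabla\varrho|^2\dx .
\]
Then $\mathcal E+\|E\|_{q'}+\|\varrho u\|_{q'}\le C_\eta$. The constant is independent of $\eps$, and also of $\eta$ if $r\ge d$. For fixed $\eta$, the functions $\eps\nabla\varrho$, $\eps u\otimes\nabla\varrho$ and $\eps|\nabla u|^{q-1}$ tend to zero in $L^s(\Omega)$, $1\le s<q'$, as $\eps\to0$.
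\end{lemma}

\begin{proof}
We have $\|u\|_q^2\le C_\eta\mathcal E$. If $r\ge d$, the Sobolev embedding gives this with a constant independent of $\eta$. No other dependence on $\eta$ will occur. Let $P=1+\|\varrho\|_\gamma$. Interpolation with the mass gives $\|\varrho\|_{q/(q-i)}\le CP^{i\gamma'/q}$ for $i=1,3$. By \eqref{energy_eps} and Korn's inequality \eqref{korn}, $\mathcal E\le C+C(1+\|\varrho\|_{q'})\|u\|_q$. Hence
\[
\mathcal E\le C_\eta P^{2\gamma'/q}.
\]
Proposition \ref{neumann} gives $\eps\|\nabla\varrho\|_{q/(q-2)}\le C\|\varrho u\|_{q/(q-2)}\le C\|\varrho\|_{q/(q-3)}\|u\|_q$, so that
\[
\|\varrho|u|^2\|_{q'}+\|\eps u\otimes\nabla\varrho\|_{q'}\le C\|\varrho\|_{q/(q-3)}\|u\|_q^2\le C_\eta P^{5\gamma'/q}\le C_\eta P .
\]
The terms $\mS(\D u)$, $\eps|\nabla u|^{q-1}$ and $\eta|u|^{q-1}$ are bounded in $L^{q'}$ by $C\mathcal E$, and $\varrho f+g$ is bounded in $L^1\subset W^{-1,q'}$. The momentum equation and \eqref{necas} therefore give
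\[
\|\varrho^\gamma\|_{q'}\le C_\eta P+C\|\varrho^\gamma\|_1 .
\]
Here $P\le1+C\|\varrho^\gamma\|_{q'}^{1/\gamma}$, and interpolation with the mass gives $\|\varrho^\gamma\|_1\le C\|\varrho^\gamma\|_{q'}^\theta$ with $\theta<1$. The bounds follow.

The three functions in the last assertion are now bounded in $L^{q'}$, so it suffices to show that they tend to zero in measure. We have $\|\eps|\nabla u|^{q-1}\|_{q'}\le\eps^{1/q}\mathcal E$. Testing the continuity equation with $\min\{\varrho,1\}$ gives
\[
\eps\int_{\{\varrho<1\}}|\nabla\varrho|^2\dx=-\frac12\int_\Omega\min\{\varrho,1\}^2\ddiv u\dx\le C_\eta .
\]
On $\{\varrho\ge1\}$ we have $|\nabla\varrho|\le\varrho^{1/2}(\varrho^{\gamma-2}|\nabla\varrho|^2)^{1/2}$. Thus $\eps\|\nabla\varrho\|_1\le C_\eta\sqrt\eps$. Since $u$ is bounded in $L^q$, the proof is complete.
\end{proof}

For $r<d$, bounds independent of $\eta$ come from the next proposition. It uses neither the continuity equation nor the constitutive law.

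\begin{proposition}\label{prop_est}
Let $1<r<d$ and $\gamma>1$. Let $\varrho\ge0$ and $u\in (W_0^{1,r}(\Omega))^d$ satisfy $\int_\Omega\varrho\dx=M$, $E\in L^1(\Omega)$ and
\begin{equation}\label{balance}
\ddiv(\varrho u\otimes u)+\nabla\varrho^\gamma=\ddiv\Sigma+F\quad\text{in }\mathcal D'(\Omega),
\end{equation}
with $\Sigma\in L^{r'}$ and $F\in L^1$. Put $J=1+\|\nabla u\|_r^r+\|\Sigma\|_{r'}^{r'}+\|F\|_1$. Assume one of the following:
\begin{itemize}
\item[\rm(i)] \eqref{cond1} holds and $J\le C_0\big(1+\int_\Omega\varrho|u|\dx\big)$;
\item[\rm(ii)] \eqref{cond2} holds and $J\le C_0$.
\end{itemize}
Then $J\le C$ and \eqref{estimates} holds, with $s=s(d,r,\gamma)>1$ and constants depending only on $\Omega,M,r,\gamma,C_0$ and $U$.
\end{proposition}

\begin{proof}
Let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$ and $L_h=\{x\in\Omega: h\le\delta(x)<2h\}$. Only $0<h\le\operatorname{diam}\Omega$ needs to be considered. Set
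\[
\kappa=1-\frac1\gamma,\qquad D=d-\frac12,\qquad\beta=\max\Big\{\frac12,\frac1{r'}\Big\}<\frac23 .
\]

\step{First step: normalization.} Condition \eqref{cond2} is equivalent to
\begin{equation}\label{H}
r\kappa>d-1-r,
\end{equation}
which is a restriction only if $d=3$ and $r<2$. In that situation \eqref{cond1} gives $\gamma>\frac{7-r}{5(r-1)}>\frac1{r-1}$, and so
\begin{equation}\label{H2}
\kappa>2-r\qquad\text{in case (i), if }d=3\text{ and }r<2 .
\end{equation}
Hence \eqref{H} holds in both cases.

In case (i) we choose $\alpha\in(0,2)$ such that
\begin{equation}\label{alpha}
(D-r)\alpha<r-1,\qquad \big(1+(r-1)\kappa\big)\alpha>2-(r+1)\kappa .
\end{equation}
To see that this is possible, let $\alpha_1=\frac{2-(r+1)\kappa}{1+(r-1)\kappa}<2$. The identity
\[
(r-1)\big(1+(r-1)\kappa\big)-(D-r)\big(2-(r+1)\kappa\big)=\frac{(\gamma-1)D(r-1)-(2d-3r)}{\gamma}
\]
shows that \eqref{cond1} is equivalent to $(D-r)\alpha_1<r-1$. Any $\alpha$ slightly larger than $\max\{\alpha_1,0\}$ therefore satisfies \eqref{alpha}. In case (ii) we take $\alpha=0$.

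For $\Lambda\ge1$ define
\[
h_0=\Lambda^{-\alpha},\qquad K_h=\Lambda^2\max\big\{1,(h_0/h)^\beta\big\}.
\]
From now on $\Lambda\ge1$ is the smallest number such that
\begin{equation}\label{Lambda}
\int_{\{\delta>h\}}E\dx\le K_h\ \text{ for all }h>0\qquad\text{and, in case (i),}\qquad\int_\Omega\varrho|u|\dx\le\Lambda .
\end{equation}
It exists because $E\in L^1(\Omega)$ and $K_h$ is continuous in $\Lambda$. Our goal is to bound $\Lambda$, and all constants below are independent of it.

In both cases $J\le C\Lambda$. Since $\alpha<2$ and $r'>\frac32$, we have $(\Lambda/h_0)^{1/r'}\le\Lambda^2$. As $\beta\ge1/r'$, it follows that $(\Lambda/h)^{1/r'}\le K_h$ for all $h$. By H\"older's inequality,
\begin{equation}\label{Sigma}
\frac1h\int_{\{\delta<3h\}}|\Sigma|\dx+\|\Sigma\|_{r'}+\|F\|_1\le CK_h .
\end{equation}

\step{Second step: layer and Morrey estimates.} We claim that
\begin{align}
\int_{L_h}\varrho^\gamma\dx&\le ChK_h,\label{layer}\\
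\int_{B_R(x_0)}E\dx&\le CRh^{-1/2}K_h\qquad\text{if }\delta(x_0)=h\text{ and }0<R\le h/16.\label{morrey}
\end{align}
The tensor $\mT=\varrho u\otimes u+\varrho^\gamma\I$ is symmetric, $\mT\ge\varrho^\gamma\I$, and $E\le\tr\mT\le dE$. By \eqref{balance} and mollification,
\begin{equation}\label{test}
\int_\Omega\mT:\nabla\psi\dx=\int_\Omega\Sigma:\nabla\psi-F\cdot\psi\dx
\end{equation}
for every Lipschitz $\psi$ with compact support in $\Omega$.

Fix $h_*>0$ such that the signed distance is $C^2$ on the closed $h_*$-neighbourhood of $\partial\Omega$, and write $n=\nabla\delta$ there. Let $h_1\le h_*/6$ be a small constant depending on $\Omega$, and suppose first that $h\le h_1$. Let $\zeta$ be the continuous function that vanishes outside $(h/2,h_*)$, equals $1$ on $[3h,h_*/2]$, and is affine on the two remaining intervals. For $\psi=\zeta(\delta)n$ we have $\mT:\nabla\psi=\zeta'(\delta)\,\mT n\cdot n+\zeta(\delta)\,\mT:\nabla^2\delta$. Thus \eqref{Lambda}, \eqref{Sigma} and \eqref{test} give
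\begin{equation}\label{normal}
\int_{\{h/2<\delta<3h\}}\mT n\cdot n\dx\le ChK_h ,
\end{equation}
and \eqref{layer} follows.

Now let $\delta(x_0)=h$. Use orthonormal coordinates $y=(y',y_d)$ centred at $x_0$, with $\mathbf e_d=n(x_0)$, and set
\[
Q=\big\{|y'|<c\sqrt h,\ |y_d|<h/4\big\}.
\]
Choose $c$ small and then $h_1$ small. By Taylor's formula, $Q\subset\{h/2<\delta<3h\}$ and $|n-\mathbf e_d|^2\le Ch$ on $Q$. Positivity of $\mT$ gives $\mT_{dd}\le2\,\mT n\cdot n+Ch\tr\mT$ on $Q$, and $|\mT_{id}|^2\le\mT_{ii}\mT_{dd}$. Hence, by \eqref{normal},
\[
\int_Q|\mT|\dx\le CK_h,\qquad\int_Q\mT_{dd}\dx\le ChK_h,\qquad\int_Q|\mT_{id}|\dx\le Ch^{1/2}K_h .
\]
Take $\chi\in C_c^\infty(Q)$ with $0\le\chi\le1$, $\chi=1$ on $B_{h/8}(x_0)$, $|\nabla_{y'}\chi|\le Ch^{-1/2}$ and $|\partial_d\chi|\le C/h$. For fixed $i$ and $\psi=\chi\arctan(y_i/h)\mathbf e_i$,
\[
\mT:\nabla\psi=\frac{h\chi}{h^2+y_i^2}\,\mT_{ii}+\arctan(y_i/h)\sum_k\mT_{ik}\partial_k\chi .
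\]
The last term has $L^1$ norm at most $Ch^{-1/2}K_h$. The right-hand side of \eqref{test} is at most $CK_h$, by \eqref{Sigma}. Summing over $i$, we find
\begin{equation}\label{ball}
\int_{B_{h/8}(x_0)}E\dx\le Ch^{1/2}K_h .
\end{equation}
For $h>h_1$, both \eqref{layer} and \eqref{ball} follow directly from \eqref{Lambda}.

Finally, take $\psi=\chi\,y\,(R^2+|y|^2)^{-1/2}$, where now $\chi$ is a cut-off in $B_{h/8}(x_0)$ that equals $1$ on $B_{h/16}(x_0)$ and has $|\nabla\chi|\le C/h$. The matrix $\nabla\big(y(R^2+|y|^2)^{-1/2}\big)$ is nonnegative, has norm at most $C/|y|$, and is at least $(3R)^{-1}\I$ on $B_R(x_0)$. Therefore
\[
\frac1R\int_{B_R(x_0)}E\dx\le\frac Ch\int_{B_{h/8}(x_0)}E\dx+C\int_\Omega\frac{|\Sigma|}{|x-x_0|}\dx+C\|F\|_1 .
\]
Since $r<d$, the middle term is at most $C\|\Sigma\|_{r'}$. Now \eqref{ball} and \eqref{Sigma} give \eqref{morrey}.

\step{Third step: the mass carried by large velocities.} Put
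\[
\mathfrak m_h(\lambda)=\int_{L_h\cap\{|u|>\lambda\}}\varrho\dx,\qquad X=J\lambda^{-r}h^{r-D},\qquad Y=\Big(\frac J{K_h}\Big)^\kappa\lambda^{2-r\kappa}h^{1+(r-1)\kappa}.
\]
Call $t>0$ \emph{admissible} if $t(d-1-r)\le r\kappa$. We claim that for admissible $t$,
\begin{equation}\label{distribution}
\mathfrak m_h(\lambda)\le C_t\,\lambda^{-2}K_h\,(X^tY)^{\frac1{1+t}}\qquad\text{for all }\lambda>0 .
\end{equation}

For integers $k\ge0$ and $x\in L_h$, let $R_k=2^{-k}h/32$ and let $v_k(x)$ be the mean of $u$ over $B_{R_k}(x)$. The inequalities of Jensen and Poincar\'e give
\[
|v_0(x)|^r\le CR_0^{r-d}\int_{B_{R_0}(x)}\frac{|u|^r}{\delta^r},\qquad|v_{k+1}(x)-v_k(x)|^r\le CR_k^{r-d}\int_{B_{R_k}(x)}|\nabla u|^r .
\]
By \eqref{morrey}, $\int_{B\cap L_h}E\dx\le CR_kh^{-1/2}K_h$ for every ball $B$ of radius $R_k$. Fubini's theorem and Hardy's inequality \eqref{korn} then yield
\[
\int_{L_h}E|v_0|^r\dx\le CJK_hh^{r-D},\qquad\int_{L_h}E|v_{k+1}-v_k|^r\dx\le CJK_hh^{r-D}2^{k(d-1-r)} .
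\]
The number $r\kappa/t$ is positive and at least $d-1-r$. Summing in $L^r(E\dx)$, we get
\[
\int_{L_h}E|v_k|^r\dx\le C_tJK_hh^{r-D}2^{kr\kappa/t}.
\]
We also have $\|u-v_k\|_{L^r(L_h)}^r\le CJR_k^r$.

Split $L_h\cap\{|u|>\lambda\}$ into two parts. Where $|v_k|>\lambda/2$, we have $\varrho\le C\lambda^{-2-r}E|v_k|^r$. The other part has measure at most $CJR_k^r\lambda^{-r}$. By H\"older's inequality and \eqref{layer}, its mass is at most $C(hK_h)^{1-\kappa}(JR_k^r\lambda^{-r})^\kappa$. Thus
\[
\lambda^2K_h^{-1}\mathfrak m_h(\lambda)\le C_t\big(z_kX+z_k^{-t}Y\big),\qquad z_k=2^{kr\kappa/t}.
\]
If $X<Y$, we choose $k$ with $z_k^{1+t}$ comparable to $Y/X$ and obtain \eqref{distribution}. If $X\ge Y$, we use that $|L_h\cap\{|u|>\lambda\}|\le CJh^r\lambda^{-r}$ by Hardy's inequality. The same H\"older estimate gives $\lambda^2K_h^{-1}\mathfrak m_h(\lambda)\le CY$, which again implies \eqref{distribution}.

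\step{Fourth step: summation over the layers.} Define
\[
m(t)=\frac{(r+2)t+r\kappa}{1+t},\qquad\omega(t)=\frac{1-\beta+(r-1+\beta)\kappa-(D-r+\beta)t}{1+t}.
\]
The function $m$ is increasing, and $\omega(0)>0$. Substituting $\lambda=\Lambda\mu$ in \eqref{distribution} gives
\begin{equation}\label{inner}
\mathfrak m_h(\Lambda\mu)\le C_t\,\Lambda^{e(t)}\mu^{-m(t)}(h/h_0)^{\omega(t)}\qquad\text{for }h\le h_0,\ \mu>0,
\end{equation}
with the following exponent $e(t)$. In case (i), $J\le C\Lambda$ and
\[
(1+t)e(t)=t\big[1-r+(D-r)\alpha\big]+\big[2-(r+1)\kappa-(1+(r-1)\kappa)\alpha\big],
\]
so $e(t)<0$ by \eqref{alpha}. In case (ii), $J\le C$ and we may take $e(t)=2-m(t)$. In that case $h_0=1$, and \eqref{inner} holds for all $h\le\operatorname{diam}\Omega$. We make three choices of $t$.

\smallskip
\emph{(a) There is an admissible $t$ with $m(t)>2$ and $\omega(t)/m(t)>-\beta/2$.} Take $t$ slightly larger than $t_2=(2-r\kappa)_+/r$. Then $m(t)>2$. Moreover $t$ is admissible, because \eqref{H} gives $t_2(d-1-r)<r\kappa$. If $t_2=0$, then $\omega(t)>0$. Otherwise $m(t_2)=2$, and by continuity it suffices to show that
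\[
(1+t_2)\big(\omega(t_2)+\beta\big)=3+(D-1+\beta)\kappa-\frac{2d-1}r
\]
is positive. For $d=2$ this follows from $r>1$. For $d=3$, \eqref{H} gives $\frac5r<\frac52(1+\kappa)<3+2\kappa$, while $D-1+\beta\ge2$. Note that $e(t)<0$ for this choice in both cases.

\smallskip
\emph{(b) There is an admissible $t$ with $m(t)>1$ and $\omega(t)>0$.} Take $t$ slightly larger than $t_1=(1-r\kappa)_+/(r+1)\le t_2$. Then $t$ is admissible and $m(t)>1$. It remains to check that $\omega(t_1)>0$ when $r\kappa<1$. Since $1-\beta>\frac1{r+1}$, it is enough that
\[
(D-r+\beta)(1-r\kappa)\le1 .
\]
If $d=2$, the first factor is $2-r<1$. If $d=3$ and $r\ge2$, it is $\frac72-r-\frac1r\le1$. If $d=3$ and $r<2$, then by \eqref{H} the product is at most $(3-r)(r-1)\le1$.

\smallskip
\emph{(c) In case {\rm(i)} there are an admissible $t$ with $m(t)>2$ and a number $\sigma>0$ such that}
\begin{equation}\label{outer}
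\mathfrak m_h(\Lambda\mu)\le C\Lambda^{-\sigma}\mu^{-m(t)}\qquad\text{for }h_0\le h\le\operatorname{diam}\Omega,\ \mu>0 .
\end{equation}
In this range $K_h=\Lambda^2$, so the right-hand side of \eqref{distribution} is a power function of $h$, and we need only check the endpoints. At $h=h_0$ we use $e(t)<0$. At $h=\operatorname{diam}\Omega$, the exponent of $\Lambda$ is negative if $(r-1)t+(r+1)\kappa>2$. If $r\ge d-1$, every $t>0$ is admissible and we take $t$ large. Otherwise $d=3$ and $r<2$, and we take $t=\frac{r\kappa}{2-r}>t_2$. Then $(r-1)t+(r+1)\kappa=\frac{2\kappa}{2-r}>2$ by \eqref{H2}.

\smallskip
Write $[u]_{l,G}=(\int_G\varrho|u|^l\dx)^{1/l}$. Since $\mathfrak m_h\le M$, a bound $\mathfrak m_h(\lambda)\le(V/\lambda)^m$ for all $\lambda>0$ implies $[u]_{l,L_h}\le CV$ for $1\le l<m$. Hence (a)--(c) provide $l_1\in(1,2)$, $l_2>2$, $\sigma>0$ and $e_1\in\R$, with $e_1<1$ in case (i), such that
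\[
[u]_{l_2,L_h}\le C\Lambda^{-\sigma}K_h^{1/2}\ \text{ for all }h,\qquad[u]_{l_1,L_h}\le C\Lambda^{e_1}(h/h_0)^\sigma\ \text{ for }h\le h_0 .
\]
We sum over the layers with $h=2^kh_0$, $k\in\mathbb Z$. The sums over $k<0$ are geometric, and at most $C(1+\log\Lambda)$ layers with $k\ge0$ are nonempty. We obtain
\begin{align}
[u]^2_{l,\{\delta>h\}}&\le C\Lambda^{-\sigma}K_h\qquad\text{for }h>0,\ 2\le l\le l_2,\label{kinetic}\\
[u]_{l_1,\Omega}&\le C\Lambda^{e_2},\qquad e_2=\max\{e_1,1-\sigma/2\}.\label{momentum}
\end{align}
In case (i), $e_2<1$.

\step{Fifth step: the pressure and the bound on $\Lambda$.} For $l\in(2,l_2]$ define $s>1$ by $\frac1s=\frac2l+\frac1\gamma(1-\frac2l)$. Fix $l$ so close to $2$ that $s<d'$ and $\frac2\gamma(1-\frac2l)\le\sigma$. For $U\Subset\Omega$, H\"older's inequality, \eqref{kinetic} and \eqref{Lambda} give
\[
\|\varrho|u|^2\|_{L^s(U)}\le[u]_{l,U}^2\,\|\varrho\|_{L^\gamma(U)}^{1-2/l}\le C(U)\Lambda^2 .
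\]
Use $\psi=\chi\nabla\Delta^{-1}\phi$ in \eqref{test}, where $\chi,\phi\in C_c^\infty(\Omega)$ and $\Delta^{-1}$ is the Newtonian potential. Since $s'>d$, we have $\|\nabla\Delta^{-1}\phi\|_\infty+\|\nabla^2\Delta^{-1}\phi\|_{s'}\le C\|\phi\|_{s'}$. The terms containing $\mT\nabla\chi$ are controlled by \eqref{Lambda}, and $s<r'$. We obtain $|\int_\Omega\chi\varrho^\gamma\phi\dx|\le C(\chi)\Lambda^2\|\phi\|_{s'}$. By duality,
\begin{equation}\label{local}
\|E\|_{L^s(U)}\le C(U)\Lambda^2\qquad\text{for all }U\Subset\Omega .
\end{equation}
Interpolation with the mass then gives $\int_U\varrho^\gamma\dx\le C(U)\Lambda^{2\theta}$, where $\theta=\frac{s(\gamma-1)}{s\gamma-1}<1$. Near the boundary, summing \eqref{layer} and using $h_0\le1$ gives $\int_{\{\delta\le h\}}\varrho^\gamma\dx\le C\Lambda^2h^{1-\beta}$ for $h\le1$. Fixing $h$ small and taking $U=\{\delta>h\}$, we conclude that
\begin{equation}\label{pressure}
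\int_\Omega\varrho^\gamma\dx\le\tfrac14\Lambda^2+C\Lambda^{2\theta}.
\end{equation}

Suppose that $\Lambda$ exceeds a sufficiently large constant. Then \eqref{kinetic} with $l=2$ and \eqref{pressure} give $\int_{\{\delta>h\}}E\dx\le\frac12K_h$ for all $h$. In case (i), \eqref{momentum} also gives $\int_\Omega\varrho|u|\dx\le\frac12\Lambda$. Replacing $\Lambda$ by $\frac34\Lambda$ multiplies $K_h$ by a factor of at least $\frac9{16}$. So $\frac34\Lambda$ also satisfies \eqref{Lambda}, contrary to minimality.

Thus $\Lambda\le C$ and $J\le C$. The bounds \eqref{estimates}, with a smaller $s>1$ if necessary, follow from \eqref{local}, \eqref{pressure}, \eqref{momentum} and the identity $\varrho|u|=(\varrho|u|^{l_1})^{1/l_1}\varrho^{1-1/l_1}$.
\end{proof}

\subsection{Limit passages with $\eps\to0$ and $\eta\to0$}\label{s_limit}

One compactness lemma serves for both limits and for Theorem \ref{th_stab}. We write $\widehat b(z)=zb'(z)-b(z)$. Let $\mathcal N$ be the set of smooth functions $b$ on $[0,\infty)$ such that $b''$ has compact support in $(0,\infty)$. For $b\in\mathcal N$, both $b'$ and $\widehat b$ are bounded.

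\begin{lemma}\label{lem_comp}
Let $r,\gamma,s>1$ and let $\mS$ satisfy \eqref{growth}--\eqref{mono}. Let $\varrho_n\ge0$ and $u_n\in (W_0^{1,r}(\Omega))^d$ satisfy \eqref{estimates} uniformly in $n$. Suppose that
\begin{equation}\label{mom_n}
\ddiv(\varrho_nu_n\otimes u_n)-\ddiv\mS(\D u_n)+\nabla\varrho_n^\gamma=F_n+\ddiv G_n\quad\text{in }\mathcal D'(\Omega),
\end{equation}
and that, for all $b\in\mathcal N$ and $\varphi\in C^1(\overline\Omega)$,
\begin{equation}\label{cont_n}
\int_\Omega b(\varrho_n)u_n\cdot\nabla\varphi-\widehat b(\varrho_n)\varphi\ddiv u_n\dx=\int_\Omega b'(\varrho_n)\xi_n\cdot\nabla\varphi+\varrho_n^{2-\gamma}b''(\varrho_n)\vartheta_n\varphi\dx .
\end{equation}
Here $F_n$ and $\vartheta_n\ge0$ are bounded in $L^1(\Omega)$, and $G_n,\xi_n\to0$ in $L^s(\Omega)$. Then, along a subsequence, $u_n\rightharpoonup u$ in $W_0^{1,r}(\Omega)$,
\[
\varrho_n\to\varrho,\qquad u_n\to u,\qquad\mS(\D u_n)\to\mS(\D u)\qquad\text{a.e.\ in }\Omega,
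\]
and $(\varrho,u)$ satisfies \eqref{weak_cont}. If $\mS$ is strictly monotone, then also $\D u_n\to\D u$ a.e.
\end{lemma}

\begin{proof}
We may assume $s<\min\{r,r'\}$. Write $p_n=\varrho_n^\gamma$ and $\mS_n=\mS(\D u_n)$. After passing to a subsequence, $u_n\to u$ weakly in $W^{1,r}_0$ and a.e., and $(\varrho_n,\nabla u_n)$ generates a Young measure $\nu_x$ in the variables $(z,A)\in[0,\infty)\times\R^{d\times d}$; see Proposition \ref{young}. Brackets denote integration against $\nu_x$, and $A^{\rm s}$ is the symmetric part of $A$. The weak limits of $\varrho_n$, $\nabla u_n$, $p_n$ and $\mS_n$ are
\[
\varrho=\av z,\qquad\nabla u=\av A,\qquad\overline p=\av{z^\gamma},\qquad\overline\mS=\av{\mS(A^{\rm s})},
\]
and $\av{|A|^r}\in L^1(\Omega)$. Set
\[
Z_n=\mS_n-\overline\mS-(p_n-\overline p)\I,\qquad Z=\mS(A^{\rm s})-\overline\mS-(z^\gamma-\overline p)\I .
\]

We use two truncations. For vectors and matrices, $\Theta_k(V)=V\min\{1,k/|V|\}$. For the density, $T_k(z)=kT(z/k)$, where $T$ is smooth and concave, $T(z)=z$ on $[0,1]$ and $T=2$ on $[3,\infty)$. Note that $T_k\in\mathcal N$.

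\step{First step: the convective term drops out.} We show that for every $\chi\in C_c^\infty(\Omega)$,
\begin{equation}\label{orth}
\int_\Omega\chi\,Z_n:\nabla w_n\dx\to0\qquad\text{if }w_n\rightharpoonup0\text{ in }(W^{1,a}(\Omega))^d\text{ for all }a<\infty .
\end{equation}
Such $w_n$ tend to zero uniformly. Test \eqref{mom_n} with $\psi_n=\chi w_n$, which is allowed by density. The terms with $F_n$ and $G_n$ tend to zero. So do the integrals of $(\overline\mS-\overline p\,\I):\nabla\psi_n$ and of $Z_n:(w_n\otimes\nabla\chi)$. It remains to prove that
\begin{equation}\label{conv}
\int_\Omega\varrho_nu_n\otimes u_n:\nabla\psi_n\dx\to0 .
\end{equation}

Fix $U\Subset\Omega$ containing the support of $\chi$, and fix $s_0\in(1,s)$. The difference $\varrho_nu_n\otimes u_n-\Theta_k(u_n)\otimes T_k(\varrho_n)u_n$ is bounded by $\varrho_n|u_n|^2$ and vanishes outside a set of measure $C/k$. It is therefore small in $L^{s_0}(U)$ for large $k$, uniformly in $n$. For fixed $k$, $T_k(\varrho_n)u_n$ is bounded in $L^r$, and $\Theta_k(u_n)\to\Theta_k(u)$ in every $L^a$, $a<\infty$. Approximating $\Theta_k(u)$ by $\phi\in (C_c^\infty(\Omega))^d$, we can thus make
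\[
\limsup_{n\to\infty}\|\varrho_nu_n\otimes u_n-\phi\otimes T_k(\varrho_n)u_n\|_{L^{s_0}(U)}
\]
as small as we wish. For fixed $k$ and $\phi$,
\[
\int_\Omega\phi\otimes T_k(\varrho_n)u_n:\nabla\psi_n\dx=\int_\Omega T_k(\varrho_n)u_n\cdot\nabla(\phi\cdot\psi_n)\dx-\int_\Omega\psi_n\otimes T_k(\varrho_n)u_n:\nabla\phi\dx .
\]
The last integral tends to zero. So does the preceding one, by \eqref{cont_n} with $b=T_k$ and $\varphi=\phi\cdot\psi_n$, since these test functions tend to zero uniformly and are bounded in $W^{1,s'}$. As $\nabla\psi_n$ is bounded in $L^{s_0'}$, we obtain \eqref{conv} and hence \eqref{orth}.

\step{Second step: oscillations of the pressure.} We show that for $1<a\le r'$,
\begin{equation}\label{osc}
\int_\Omega\av{|z^\gamma-\overline p|^a}\dx\le C_a\limsup_{n\to\infty}\|\mS_n-\overline\mS\|_a^a .
\end{equation}
Fix $l>0$ and $U\Subset\Omega$. Let $H(y)=\operatorname{sgn}(y)\min\{|y|,l\}^{a-1}$ and
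\[
\phi_n=\mathbf 1_U\big(H(p_n-\overline p)-\av{H(z^\gamma-\overline p)}\big),\qquad I=\int_U\av{\min\{|z^\gamma-\overline p|,l\}^a}\dx<\infty .
\]
Then $\phi_n\rightharpoonup0$ weakly-$*$ in $L^\infty$, and
\[
\limsup_{n\to\infty}\|\phi_n\|_{a'}\le2I^{1/a'},\qquad\lim_{n\to\infty}\int_\Omega(p_n-\overline p)\phi_n\dx\ge I .
\]
Apply \eqref{orth} to $w_n=\nabla\Delta^{-1}\phi_n$, with $0\le\chi\le1$ and $\chi=1$ on $U$. Since $\ddiv w_n=\phi_n$, the Calder\'on--Zygmund inequality gives
\[
I\le C_aI^{1/a'}\limsup_{n\to\infty}\|\mS_n-\overline\mS\|_a .
\]
The constant does not depend on $l$ or $U$, so \eqref{osc} follows by monotone convergence. Taking $a=r'$, we find
\begin{equation}\label{moment}
\av{|z^\gamma-\overline p|^{r'}}+\av{|Z|^{r'}}\in L^1(\Omega).
\end{equation}

\step{Third step: the defect of the dissipation.} We show that a.e.\ in $\Omega$,
\begin{equation}\label{flux}
\av{(z^\gamma-\overline p)\tr A}=\mathcal R:=\av{(\mS(A^{\rm s})-\mS(\D u)):(A^{\rm s}-\D u)}\ge0 .
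\end{equation}
For $\lambda>0$ let $w_n^\lambda=\Delta^{-1}\ddiv\big(\Theta_\lambda(\nabla u_n)-\av{\Theta_\lambda(A)}\big)$. For fixed $\lambda$, this sequence can be used in \eqref{orth}. Fix $a\in(1,r)$. We have $u_n-u=\Delta^{-1}\ddiv\nabla(u_n-u)$, and both $\nabla u_n-\Theta_\lambda(\nabla u_n)$ and its weak limit have $L^a$ norm at most $C\lambda^{1-r/a}$. Therefore, uniformly in $n$ and $\lambda$,
\begin{equation}\label{w}
\|\nabla w_n^\lambda\|_r\le C,\qquad\|\nabla w_n^\lambda-\nabla(u_n-u)\|_a\le C\lambda^{1-r/a}.
\end{equation}

For $L>l>0$, insert in \eqref{orth} the decomposition
\[
Z_n=\Theta_l(Z_n)+\big(\Theta_L(Z_n)-\Theta_l(Z_n)\big)+\big(Z_n-\Theta_L(Z_n)\big).
\]
For fixed $\lambda$, the contribution of the third part tends to zero as $L\to\infty$, uniformly in $n$. Indeed, $Z_n$ is bounded in $L^s_{\rm loc}$ and $\nabla w_n^\lambda$ is bounded in $L^{s_0'}$. The second part is a bounded Carath\'eodory function of $(x,\varrho_n,\nabla u_n)$, so its $L^{r'}$ norm converges as $n\to\infty$, to a limit that is at most
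\[
o_l=\Big(\int_\Omega\av{(|Z|-l)_+^{r'}}\dx\Big)^{1/r'} .
\]
In the first part we replace $\nabla w_n^\lambda$ by $\nabla(u_n-u)$, using \eqref{w}. Letting $n\to\infty$ and then $L\to\infty$, we get
\[
\Big|\int_\Omega\chi\av{\Theta_l(Z):(A-\nabla u)}\dx\Big|\le C(\chi)\big(o_l+l\lambda^{1-r/a}\big).
\]
Now let $\lambda\to\infty$ and then $l\to\infty$. By \eqref{moment} and dominated convergence, $\av{Z:(A-\nabla u)}=0$ a.e. This is \eqref{flux}, because $\av{A-\nabla u}=0$ and $\av{z^\gamma-\overline p}=0$.

\step{Fourth step: the limit is renormalized.} For $b\in\mathcal N$, the sequence $b(\varrho_n)u_n$ is bounded in $L^s(\Omega)$. Since $u_n\to u$ a.e., its weak limit is $\av bu$. Passing to the limit in \eqref{cont_n} gives
\begin{equation}\label{cont_lim}
\ddiv(\av bu)+\langle\widehat b\,\tr A\rangle=-\mu_b\quad\text{in }\mathcal D'(\R^d).
\end{equation}
Here $\mu_b$ is a measure on $\overline\Omega$ of total variation at most $C\sup_{z>0}z^{2-\gamma}|b''(z)|$, and $\mu_b\ge0$ if $b$ is convex. In particular $\ddiv(\varrho u)=0$ in $\mathcal D'(\R^d)$. By linearity, it now suffices to prove \eqref{weak_cont} for $b\in C^1$ with $b'=0$ on some interval $[N,\infty)$, $N>0$.

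The functions $\tau_k=\av{T_k}$ are bounded, and they converge to $\varrho$ a.e. Apply Proposition \ref{renorm} to \eqref{cont_lim} written for $T_k$. This gives
\begin{equation}\label{cont_k}
\ddiv(b(\tau_k)u)+\widehat b(\tau_k)\ddiv u=-b'(\tau_k)\langle\widehat T_k\tr A\rangle-\widetilde\mu_k,\qquad\|\widetilde\mu_k\|\le Ck^{1-\gamma}.
\end{equation}
Let $k\ge4N$. At a point where $\tau_k\le N$, Chebyshev's inequality gives $\nu_x\{z\le2N\}\ge\frac12$. If $z_1>k$ and $z_2\le2N$, then
\[
\tfrac12k^\gamma\le z_1^\gamma-z_2^\gamma\le|z_1^\gamma-\overline p|+|z_2^\gamma-\overline p| .
\]
Raising this to the power $r'$ and integrating against $\nu_x\otimes\nu_x$, we obtain
\[
\nu_x\{z>k\}\le Ck^{-\gamma r'}\av{|z^\gamma-\overline p|^{r'}}\qquad\text{on }\{\tau_k\le N\}.
\]
Since $|\widehat T_k(z)|\le2k\mathbf 1_{\{z>k\}}$, H\"older's inequality and \eqref{moment} show that the first term on the right of \eqref{cont_k} has $L^1$ norm at most $Ck^{1-\gamma}$. Letting $k\to\infty$ proves \eqref{weak_cont}.

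\step{Fifth step: the defect of the pressure.} Let $\Pi=\overline p-\varrho^\gamma$, which is nonnegative by Jensen's inequality. With $y=\overline p^{\,1/\gamma}$, convexity and the inequality $y^{\gamma-1}|y-z|\le|y^\gamma-z^\gamma|$ give
\[
\Pi\le\gamma y^{\gamma-1}\av{y-z}\le\gamma\av{|z^\gamma-\overline p|}.
\]
Hence, by \eqref{moment},
\begin{equation}\label{Pi}
\Pi\in L^{r'}(\Omega),\qquad\av{|z^\gamma-\varrho^\gamma|^{r'}}\in L^1(\Omega).
\end{equation}

Take $\zeta_k\in C_c^\infty(0,\infty)$ with $0\le\zeta_k\le1$ and $\zeta_k\to1$ pointwise. Define convex functions $b_k\in\mathcal N$ by $b_k(0)=b_k'(0)=0$ and $b_k''(z)=\gamma(\gamma-1)z^{\gamma-2}\zeta_k(z)$. Then $b_k(z)\to z^\gamma$ and $\widehat b_k(z)\to(\gamma-1)z^\gamma$. Comparing derivatives, we also have
\[
|b_k(z)-b_k(\varrho)|+|\widehat b_k(z)-\widehat b_k(\varrho)|\le\gamma|z^\gamma-\varrho^\gamma| .
\]
Subtracting the renormalized equation \eqref{weak_cont} from \eqref{cont_lim}, both with $b=b_k$, gives
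\[
\ddiv\big(\av{b_k(z)-b_k(\varrho)}u\big)+\big\langle(\widehat b_k(z)-\widehat b_k(\varrho))\tr A\big\rangle\le0\quad\text{in }\mathcal D'(\R^d).
\]
By \eqref{Pi}, dominated convergence applies as $k\to\infty$. By \eqref{flux}, $\av{(z^\gamma-\varrho^\gamma)\tr A}=\mathcal R+\Pi\ddiv u$. We thus obtain \eqref{defect} in $\mathcal D'(\R^d)$.

The left-hand side of \eqref{defect} is a nonpositive distribution with compact support, hence a finite measure. Apply Proposition \ref{renorm} to $\Pi$ with $B(z)=(z+h)^{1/\gamma}$, $0<h<1$, and test with a function equal to $1$ near $\overline\Omega$. Since $\gamma zB'(z)-B(z)=-h(z+h)^{1/\gamma-1}$, we get
\[
\frac{\gamma-1}\gamma\int_\Omega(\Pi+h)^{\frac1\gamma-1}\mathcal R\dx\le\int_\Omega h(\Pi+h)^{\frac1\gamma-1}\ddiv u\dx\le h^{\frac1\gamma}\|\ddiv u\|_1 .
\]
The weight on the left is at least $(\Pi+1)^{1/\gamma-1}>0$. Letting $h\to0$ gives $\mathcal R=0$ a.e.

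\step{Sixth step: strong convergence.} By \eqref{mono}, $\mathcal R=0$ means that $\mS(A^{\rm s})=\mS(\D u)$ holds $\nu_x$-a.e., for a.e.\ $x$. Hence $\mS_n\to\mS(\D u)=\overline\mS$ in $L^a(\Omega)$ for $a<r'$. Now \eqref{osc} with $a<r'$ gives $z^\gamma=\overline p$ $\nu_x$-a.e. Thus $z=\varrho$ $\nu_x$-a.e., and $\varrho_n\to\varrho$ in $L^1(\Omega)$. If $\mS$ is strictly monotone, then $A^{\rm s}=\D u$ $\nu_x$-a.e., so $\D u_n\to\D u$ in $L^1(\Omega)$. A further subsequence converges a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_stab}]
Apply Lemma \ref{lem_comp} with $F_n=\varrho_nf_n+g_n$ and with $G_n$, $\xi_n$, $\vartheta_n$ equal to zero. By \eqref{estimates} and Vitali's theorem, $\varrho_n$ and $\varrho_nu_n$ converge in $L^1(\Omega)$, while $\varrho_n^\gamma$ and $\varrho_nu_n\otimes u_n$ converge in $L^1_{\rm loc}(\Omega)$. We can therefore pass to the limit in \eqref{weak_mom}. The other convergences follow from Vitali's theorem and Korn's inequality.
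\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
\underline{The limit $\eps\to0$.} Fix $\eta$ and consider the solutions of Proposition \ref{prop_approx}. They satisfy \eqref{mom_n} with
\[
F=\varrho f+g-\eta|u|^{q-2}u,\qquad G=\eps|\nabla u|^{q-2}\nabla u+\eps u\otimes\nabla\varrho .
\]
Testing the first equation of \eqref{approx} with $b'(\varrho)\varphi$ gives \eqref{cont_n} with $\xi=\eps\nabla\varrho$ and $\vartheta=\eps\varrho^{\gamma-2}|\nabla\varrho|^2$. By Lemma \ref{lem_eps}, all hypotheses of Lemma \ref{lem_comp} hold with $1<s<q'$. Vitali's theorem then yields a pair $(\varrho_\eta,u_\eta)$ of mass $M$ that satisfies \eqref{weak_cont}, and satisfies \eqref{balance} with
\[
\Sigma=\mS(\D u_\eta),\qquad F=\varrho_\eta f+g-\eta|u_\eta|^{q-2}u_\eta .
\]
It inherits the bounds of Lemma \ref{lem_eps}; in particular $E\in L^{q'}(\Omega)$. Along the sequence, monotonicity gives
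\[
\mS(\D u_n):\D u_n\ge\mS(\D u_n):\D u_\eta+\mS(\D u_\eta):(\D u_n-\D u_\eta),
\]
so the dissipation is lower semicontinuous. Hence \eqref{energy_eps} implies
\begin{equation}\label{energy_eta}
\int_\Omega\mS(\D u_\eta):\D u_\eta+\eta|u_\eta|^q\dx\le\int_\Omega(\varrho_\eta f+g)\cdot u_\eta\dx .
\end{equation}

\step{The limit $\eta\to0$.} If $r\ge d$, Lemma \ref{lem_eps} gives \eqref{estimates} uniformly in $\eta$. Let $r<d$. From \eqref{energy_eta}, \eqref{growth} and Korn's inequality,
\[
\|\nabla u_\eta\|_r^r+\|\mS(\D u_\eta)\|_{r'}^{r'}+\eta\|u_\eta\|_q^q\le C+C\Big|\int_\Omega\varrho_\eta u_\eta\cdot f\dx\Big| .
\]
Moreover, $\|F\|_1\le C+\eta\|u_\eta\|_q^q$. If $f=\nabla\Phi$, the last integral vanishes: extend $\Phi$ to a Lipschitz function on $\R^d$, mollify it, and use the continuity equation. So Proposition \ref{prop_est} applies under either hypothesis of the theorem, and \eqref{estimates} again holds uniformly in $\eta$.

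In all cases $\eta\|u_\eta\|_q^q\le C$ by \eqref{energy_eta}, so $\|\eta|u_\eta|^{q-1}\|_{q'}\le C\eta^{1/q}\to0$. We apply Lemma \ref{lem_comp} once more, with $G$, $\xi$, $\vartheta$ equal to zero, and pass to the limit as before. The limit is a weak solution of mass $M$ that satisfies \eqref{energy} and \eqref{estimates}.

\step{Higher integrability in the range \eqref{BSrange}.} Let $r^*=\frac{dr}{d-r}$ if $r<d$. Then \eqref{BSrange} is equivalent to $r^*>2\gamma'r'$. If $r\ge d$, let $r^*$ be any finite number with this property. Define
\[
s_0=1,\qquad\frac1{s_{k+1}}=\max\Big\{\frac1{r'},\ \frac1{\gamma s_k}+\frac2{r^*}\Big\}.
\]
Until it reaches $1/r'$, the number $1/s_k$ decreases at each step by at least $\frac1{\gamma'r'}-\frac2{r^*}>0$. If $\|\varrho^\gamma\|_{s_k}\le C$, then $\varrho|u|^2$, $\varrho f+g$ and $\mS(\D u)$ are bounded in $L^{s_{k+1}}(\Omega)$, and \eqref{necas} gives $\|\varrho^\gamma\|_{s_{k+1}}\le C$. After finitely many steps we reach $\|E\|_{r'}\le C$. Then \eqref{weak_mom} extends to $\psi\in (W_0^{1,r}(\Omega))^d$ by density.
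\end{proof}

\begin{appendices}

\section{Construction of approximate solutions}\label{appA}

We prove Proposition \ref{prop_approx}. The parameters $\eps$ and $\eta$ are fixed, and $\mathcal X=(C(\overline\Omega))^d$. The following linear result is classical (compare \cite{DV} and \cite[Chapter 4]{NS}); we include a short proof.

\begin{lemma}
For each $w\in\mathcal X$ there is a unique $\varrho=\varrho[w]\in W^{1,2}(\Omega)$ of mass $M$ such that
\begin{equation}\label{linear}
\int_\Omega(\eps\nabla\varrho-\varrho w)\cdot\nabla\varphi\dx=0\quad\text{for all }\varphi\in W^{1,2}(\Omega).
\end{equation}
It is positive a.e. The map $w\mapsto\varrho[w]$ is continuous from $\mathcal X$ to $W^{1,q}(\Omega)$ and bounded on bounded sets. Moreover,
\begin{equation}\label{linear_energy}
\int_\Omega w\cdot\nabla\varrho^\gamma\dx=\eps\gamma\int_\Omega\varrho^{\gamma-2}|\nabla\varrho|^2\dx .
\end{equation}
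\end{lemma}

\begin{proof}
Equation \eqref{linear} defines an operator from $W^{1,2}$ to its dual that is a compact perturbation of an isomorphism. Its range annihilates the constants. By the Fredholm alternative, its kernel is nontrivial.

For any solution $\varrho$ and $h>0$, testing with $\varrho_+/(\varrho_++h)$ gives
\[
\eps\|\nabla\log(1+\varrho_+/h)\|_2\le\|w\|_2 .
\]
If $\{\varrho\le0\}$ has positive measure, Poincar\'e's inequality and the limit $h\to0$ force $\varrho_+=0$. The same applies to $-\varrho$. So every nonzero solution is positive a.e.\ or negative a.e., and a solution with zero mean vanishes. This proves existence, uniqueness and positivity.

The embedding $W^{1,2}\subset L^6$ and Proposition \ref{neumann} give $\varrho\in W^{1,6}\subset L^\infty$, and then $\eps\|\nabla\varrho\|_q\le C\|w\|_\infty\|\varrho\|_q$. Since $\|\varrho\|_q\le\theta\|\nabla\varrho\|_q+C_\theta M$ for every $\theta>0$, the map is bounded on bounded sets. If $w_k\to w$ in $\mathcal X$, compactness and uniqueness give $\varrho[w_k]\to\varrho[w]$ uniformly. Proposition \ref{neumann} then gives convergence in $W^{1,q}$. Finally, \eqref{linear_energy} follows by testing with $(\varrho+h)^{\gamma-1}$ and letting $h\to0$.
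\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_approx}]
The operator
\[
\mathcal Au=-\ddiv\big(\mS(\D u)+\eps|\nabla u|^{q-2}\nabla u\big)+\eta|u|^{q-2}u
\]
is continuous from $(W_0^{1,q}(\Omega))^d$ to its dual, and $(\mathcal Au-\mathcal Av)(u-v)\ge c\eps\|\nabla(u-v)\|_q^q$. By the Browder--Minty theorem it is bijective, and the last inequality shows that its inverse is H\"older continuous. For $w\in\mathcal X$, let $\varrho=\varrho[w]$, $j=\varrho w-\eps\nabla\varrho$ and
\[
\mathcal T(w)=\mathcal A^{-1}\big(\varrho f+g-\nabla\varrho^\gamma-\ddiv(w\otimes j)\big).
\]
Since $q>d$, the map $\mathcal T:\mathcal X\to\mathcal X$ is continuous and compact.

Suppose that $w=tu$ with $u=\mathcal T(w)$ and $0<t\le1$, and test the equation for $u$ with $u$. The convective term contributes $-\frac t2\int_\Omega j\cdot\nabla|u|^2\dx=0$. By \eqref{linear_energy},
\[
\int_\Omega\mS(\D u):\D u+\eps|\nabla u|^q+\eta|u|^q+\frac{\eps\gamma}t\varrho^{\gamma-2}|\nabla\varrho|^2\dx=\int_\Omega(\varrho f+g)\cdot u\dx\le C\|u\|_\infty\le C\|\nabla u\|_q .
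\]
Hence $w$ is bounded in $\mathcal X$ independently of $t$. A continuous compact map for which the solutions of $w=t\mathcal T(w)$, $t\in[0,1]$, form a bounded set has a fixed point \cite[Theorem 11.3]{GT}. This fixed point solves \eqref{approx}, and the identity above with $t=1$ is \eqref{energy_eps}.
\end{proof}

\section{Functional analysis tools}\label{appB}

In this appendix $\Omega$ is a bounded $C^2$ domain and $1<a<\infty$.

\begin{proposition}[Korn, Hardy and Ne\v cas inequalities]
For $u\in (W_0^{1,a}(\Omega))^d$,
\begin{equation}\label{korn}
\|\nabla u\|_a\le C\|(\D u)^0\|_a,\qquad\|u/\operatorname{dist}(\cdot,\partial\Omega)\|_a\le C\|\nabla u\|_a .
\end{equation}
If $p\in L^1(\Omega)$ and $\nabla p\in (W^{-1,a}(\Omega))^d$, then $p\in L^a(\Omega)$ and
\begin{equation}\label{necas}
\|p\|_a\le C\big(\|\nabla p\|_{W^{-1,a}}+\|p\|_1\big).
\end{equation}
\end{proposition}

The traceless form of Korn's inequality follows from the Calder\'on--Zygmund inequality and the identities $\ddiv\ddiv(\D u)^0=(1-\frac1d)\Delta\ddiv u$ and $\Delta u=2\ddiv\D u-\nabla\ddiv u$ in $\R^d$. For Hardy's inequality see \cite{OK}. Inequality \eqref{necas} is dual to the estimate for the Bogovskii operator; see \cite[Section III.3]{Gal}.

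\begin{proposition}[{see \cite[Lemma 4.27]{NS}}]\label{neumann}
Let $V\in (L^2(\Omega)\cap L^a(\Omega))^d$, and let $\varrho\in W^{1,2}(\Omega)$ satisfy $\int_\Omega(\nabla\varrho-V)\cdot\nabla\varphi\dx=0$ for all $\varphi\in W^{1,2}(\Omega)$. Then $\|\nabla\varrho\|_a\le C(a,\Omega)\|V\|_a$.
\end{proposition}

\begin{proposition}[{Young measures, see \cite[Section 3]{Mul}}]\label{young}
A bounded sequence in $L^1(\Omega;\R^N)$ has a subsequence $V_n$ and an associated measurable family of probability measures $\nu_x$ with the following properties. If $\Psi$ is a Carath\'eodory function and $\Psi(\cdot,V_n)$ is equi-integrable on a measurable set $U\subset\Omega$, then $\Psi(\cdot,V_n)\rightharpoonup\av\Psi:=\int\Psi(x,\cdot)\,\mathrm d\nu_x$ in $L^1(U)$. For every nonnegative Carath\'eodory function $\Psi$, $\int_\Omega\av\Psi\dx\le\liminf_n\int_\Omega\Psi(x,V_n)\dx$.
\end{proposition}

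The last tool is the renormalization lemma of DiPerna and Lions \cite{DL}, with a measure on the right-hand side.

\begin{proposition}\label{renorm}
Let $v\in L^{r'}(\Omega)$ with $v\ge0$, $u\in (W_0^{1,r}(\Omega))^d$ and $H\in L^1(\Omega)$. Suppose that $\ddiv(vu)=H-\mu$ in $\mathcal D'(\R^d)$ for a finite measure $\mu$. If $B\in C^1([0,\infty))$ has a bounded derivative, then
\[
\ddiv(B(v)u)+\big(vB'(v)-B(v)\big)\ddiv u=B'(v)H-\widetilde\mu\quad\text{in }\mathcal D'(\R^d),
\]
where $\widetilde\mu$ is a measure with $\|\widetilde\mu\|\le\|B'\|_\infty\|\mu\|$. If $\mu\ge0$ and $B'\ge0$, then $\widetilde\mu\ge0$.
\end{proposition}

\begin{proof}
Denote mollification at scale $h$ by a subscript. By the commutator lemma \cite[Lemma II.1]{DL}, $\ddiv(v_hu)=H_h-\mu_h+R_h$ with $R_h\to0$ in $L^1(\R^d)$. Multiply by $B'(v_h)$ and use the chain rule. Along a subsequence, $v_h\to v$ in $L^{r'}$ and a.e., and $B'(v_h)\mu_h$ converges weakly-$*$ to a measure $\widetilde\mu$ with the stated properties. The other terms converge because $B(z)$ and $zB'(z)$ grow at most linearly.
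\end{proof}

\end{appendices}

\end{document}
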